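\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\ov}{\overline}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Bp}{\mathbb{B}_{+}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title[NAKAMAYE'S THEOREM FOR ADELIC LINE BUNDLES]
{NAKAMAYE'S THEOREM AND THE NAKAI--MOISHEZON CRITERION FOR ADELIC LINE BUNDLES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the augmented base locus of a nef adelic line bundle, in the sense of Yuan and Zhang, on a quasi-projective variety over a field or over $\ZZ$. It is the union of the subvarieties on which the top self-intersection number vanishes. This yields a Nakai--Moishezon criterion on quasi-projective varieties, both geometric and arithmetic. The proof rests on a form of Nakamaye's theorem which is uniform over birational models.
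\end{abstract}

\maketitle

\section{Introduction}

In all that follows, $k$ is either a field or the ring $\ZZ$, and $U$ is an integral scheme which is flat and quasi-projective over $k$. A subvariety is an integral closed subscheme, and $\dim$ is the Krull dimension. Let $\ov L$ be an adelic line bundle on $U$ in the sense of \cite{YZ21}. It consists of a line bundle $L$ on $U$ and a convergent sequence of extensions of $L$ to projective compactifications of $U$, with hermitian metrics if $k=\ZZ$. Its augmented base locus is
\begin{equation*}
\Bp(\ov L):=\bigcap_{t\in\QQ_{>0}}\BB(\ov L-t\ov A)\subseteq U.
\end{equation*}
Here $\ov A$ is an ample line bundle on a compactification, and $\BB$ denotes the common zero set of the small sections of all positive multiples (see subsection 2.3). Thus $\Bp(\ov L)$ is the set of points at which small sections fail to bound $\ov L$ from below by an ample line bundle.

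On a projective variety over a field, the augmented base locus of a nef line bundle can be read off from intersection numbers. This is a theorem of Nakamaye \cite{Nak00} for smooth complex varieties. It was extended to real divisors in \cite{ELMNP09}, to positive characteristic in \cite{CMM14}, to arbitrary projective schemes in \cite{Bir17}, and to $(1,1)$-classes in \cite{CT15}. For projective arithmetic varieties, the Nakai--Moishezon criterion is due to Zhang \cite{Zha95}, with extensions in \cite{Mor15} and \cite{CM20}, and Ikoma \cite{Iko14} studied the augmented base locus by means of arithmetic restricted volumes.

Many canonical line bundles of diophantine geometry exist only as limits over compactifications. Examples come from N\'eron--Tate heights on abelian schemes, from families of dynamical systems, and from admissible pairings on families of curves. Yuan and Zhang proved that a nef adelic line bundle is big exactly when its top self-intersection number is positive. This decides whether $\Bp(\ov L)$ is all of $U$, but does not locate it otherwise. In the geometric case, Biswas \cite{Bis23} introduced the augmented base locus and developed restricted volumes along the subvarieties not contained in it. The problem we address is whether this locus is numerical, as it is in the projective case. Our first result answers it with no assumption on the singularities or the characteristic.

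\begin{theo}\label{main}
Let $\ov L$ be a nef adelic line bundle on $U$. Then every irreducible component $V$ of $\Bp(\ov L)$ has positive dimension and satisfies $\ov L^{\dim V}\cdot V=0$. Moreover,
\begin{equation*}
\Bp(\ov L)=\bigcup_{\ov L^{\dim V}\cdot V=0}V,
\end{equation*}
where $V$ runs through the subvarieties of $U$ of positive dimension.
\end{theo}

When $k=\ZZ$, the number $\ov L^{\dim V}\cdot V$ is an arithmetic intersection number if $V$ is flat over $\ZZ$, and a geometric one if $V$ lies over a prime. The case of an empty locus gives the following criterion.

\begin{theo}\label{main2}
For a nef adelic line bundle $\ov L$ on $U$, the three statements below are equivalent.

$(1)$ $\ov L^{\dim V}\cdot V>0$ for every subvariety $V\subseteq U$ of positive dimension.

$(2)$ $\Bp(\ov L)$ is empty.

$(3)$ On some projective model of $U$ there is an ample $\QQ$-line bundle $\ov H$ which extends $L$ and satisfies $\ov H\leq\ov L$.

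If they hold, then finitely many small sections of a multiple of $\ov L$ define an immersion of $U$ into a projective space over $k$.
\end{theo}

No strict positivity is assumed on the boundary. For instance, the criterion applies to the admissible self-pairing of the dualizing sheaf over the moduli of smooth curves (see subsection 4.3).

One cannot obtain Theorem \ref{main} just by applying the projective theorem to each approximating model. The amount of ampleness found on the $i$-th model might tend to zero faster than the error of the approximation. Indeed, the statement is false for decreasing limits of nef models (see subsection 4.4). We therefore prove a bound which does not depend on the model.

\begin{theo}\label{main3}
Let $X$ be a projective variety over $k$, and let $\ov D$ and $\ov A$ be $\QQ$-line bundles on $X$, with $\ov A$ ample. Let $V$ be an irreducible component of $\Bp(\ov D)$ with generic point $\xi$, and assume that $\ov D|_V$ is big. Then there is a rational number $\eta>0$ with the following property.

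Let $\mu:X'\to X$ be a birational morphism of projective varieties which is an isomorphism over a neighborhood of $\xi$, and let $\ov P$ be a nef $\QQ$-line bundle on $X'$. If $\xi\notin\BB(\ov P-\mu^*\ov D)$, then $\xi\notin\BB(\ov P-\eta\,\mu^*\ov A)$.
\end{theo}

For the proof, we take the maximum of two lower bounds for a line bundle and test its nefness on curves. One of them is nef but has base points along $V$. The other has no base point at $\xi$, but is known to be positive only along $V$. This is an algebraic version of the gluing of plurisubharmonic functions in \cite{DP04} and \cite{CT15}. Maxima of nef divisors also appear in Bauer's construction of Zariski decompositions \cite{Bau09}.

\section{Preliminaries}

We fix a terminology which covers the geometric and the arithmetic case at once. Theorems \ref{ample} and \ref{big} are quoted from the literature. Tensor products are written additively, coefficients of line bundles are rational, and pull-backs are often omitted.

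\subsection{Small sections}
Let $X$ be a projective variety over $k$, that is, an integral scheme which is flat and projective over $k$. Put $X_\infty:=X(\CC)$ if $k=\ZZ$, and $X_\infty:=\emptyset$ if $k$ is a field. A subvariety lying over a prime $p$ is regarded as a variety over $\mathbb F_p$.

A line bundle $\ov M$ on $X$ always means a line bundle $M$ with a continuous, conjugation invariant metric on $X_\infty$. A section is \textit{small} (resp. \textit{strictly small}) if its norm is $\leq1$ (resp. $<1$) on $X_\infty$. All conditions on metrics are void when $X_\infty$ is empty.

A metric is \textit{semipositive} if its local weights $-\log\|e\|$, for holomorphic frames $e$, are plurisubharmonic (psh). We call $\ov M$ \textit{nef} if its metric is semipositive and its degree on every curve is nonnegative. Here a curve is a subvariety of dimension one, and the degree is the arithmetic degree if the curve is flat over $\ZZ$. Note that the degree of $\ov M$ on a curve is nonnegative as soon as a positive multiple has a nonzero small section on that curve.

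We call $\ov A$ \textit{ample} if $A$ is ample, its metric is semipositive, and a positive multiple is generated by strictly small sections. An example is the restriction of $\OO(1)$ under a closed embedding $X\subseteq\PP^N_k$, with one half of the Fubini--Study norm. We call this example \textit{standard}.

\begin{theo}\label{ample}
If $\ov Q$ is nef and $\ov A$ is ample, then $\ov Q+\ov A$ is ample.
\end{theo}

Over a field this is a consequence of Kleiman's theorem (see \cite[Corollary 1.4.10]{Laz04}). Over $\ZZ$ we also use the criterion of Zhang \cite{Zha95}, in the form given by Moriwaki \cite{Mor15} for continuous metrics: if $M$ is ample, its metric is semipositive, and $\ov M^{\dim Z}\cdot Z>0$ for all subvarieties $Z$ flat over $\ZZ$, then $H^0(X,mM)$ has a basis of strictly small sections for $m\gg0$. This applies to $\ov Q+\ov A$, because intersection numbers of nef line bundles are nonnegative and $\ov A^{\dim Z}\cdot Z>0$.

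\subsection{Base loci and birational morphisms}
For a $\QQ$-line bundle $\ov M$ on $X$, let $\BB(\ov M)$ be the common zero set of the small sections of all its positive multiples. Since $X$ is noetherian, it is the common zero set of finitely many small sections of a single multiple. For a point $x\in X$, not necessarily closed, we write
\begin{equation*}
\ov M\preceq_x\ov N\quad\Longleftrightarrow\quad x\notin\BB(\ov N-\ov M).
\end{equation*}
This relation is transitive and compatible with sums and pull-backs.

\begin{lemm}\label{bir}
Let $\mu:Y\to X$ be a birational morphism of projective varieties which is an isomorphism over an open set $W\subseteq X$. Let $\ov A$ be ample on $X$.

$(1)$ For every $\QQ$-line bundle $\ov M$ on $Y$, there is $j>0$ such that $-j\ov A\preceq_x\ov M\preceq_x j\ov A$ on $Y$ for all $x\in W$.

$(2)$ Let $\ov M$ be a $\QQ$-line bundle on $X$ and let $x\in W$. If $0\preceq_x\mu^*\ov M$ on $Y$, then $-t\ov A\preceq_x\ov M$ on $X$ for all $t>0$.
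\end{lemm}

\begin{proof}
We may assume that $\ov M$ and $\ov A$ are line bundles.

(1) The sheaf $\mu_*M\otimes A^{\otimes j}$ is generated by finitely many sections for large $j$. They give sections of $M+jA$ on $Y$ with no common zero in $W$. Their products with high powers of strictly small generators of a multiple of $\ov A$ are small. The same argument applies to $-\ov M$.

(2) Let $s$ be a small section of $m\mu^*\ov M$ with $s(x)\neq0$. The annihilator $\mathfrak c$ of $\mu_*\OO_Y/\OO_X$ is trivial at $x$. As in (1), we find $j$ and a small section $\gamma$ of $j\ov A$ which lies in $\mathfrak c$ and does not vanish at $x$. Then $\gamma s^e$ is a small section of $em\ov M+j\ov A$ on $X$ for every $e>0$. Take $e$ so large that $j/(em)\leq t$.
\end{proof}

We put $\Bp(\ov M):=\bigcap_{t>0}\BB(\ov M-t\ov A)$. By Lemma \ref{bir} (1) with $Y=X$, this does not depend on the ample $\ov A$. The closed sets $\BB(\ov M-t\ov A)$ decrease as $t\searrow0$, so they stabilize. Hence
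\begin{equation}\label{stable}
\Bp(\ov M)=\BB(\ov M-t\ov A)=\Bp(\ov M-t\ov A)\qquad\text{for }0<t\ll1.
\end{equation}
We call $\ov M$ \textit{big} if $\Bp(\ov M)\neq X$. On a point, every line bundle is big.

\subsection{Adelic line bundles}
We recall the definitions from \cite[Chapters 2 and 5]{YZ21}. A \textit{projective model} of $U$ is a projective variety over $k$ containing $U$ as an open subscheme. Morphisms between projective models are isomorphisms over $U$. Fix a projective model $X_0$ and an effective Cartier divisor $B$ with support $X_0\setminus U$. We give $\OO(B)$ a metric for which its canonical section is strictly small, and denote the result by $\ov B$. This section trivializes $\OO(B)$ on $U$.

Let $\ov M$ and $\ov N$ be $\QQ$-line bundles on projective models which extend the same $\QQ$-line bundle on $U$. We write $\ov M\leq\ov N$ if a power of the section $1$ extends to a small section of the corresponding multiple of $\ov N-\ov M$ on some projective model.

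An \textit{adelic line bundle} $\ov L$ is given by a line bundle $L$ on $U$ and $\QQ$-line bundles $\ov L_i$ extending $L$ to projective models $X_i\to X_0$, such that
\begin{equation}\label{cauchy}
\ov L_i-\e_i\ov B\leq\ov L_j\leq\ov L_i+\e_i\ov B\qquad(j\geq i)
\end{equation}
for some positive rational numbers $\e_i\to0$. It is \textit{strongly nef} if it can be represented by such a sequence with all $\ov L_i$ nef. It is \textit{nef} if there is a strongly nef $\ov M$ such that $a\ov L+\ov M$ is strongly nef for every integer $a>0$. We also use rational multiples of adelic line bundles. A $\QQ$-line bundle on a projective model is regarded as a constant sequence.

A section $s\in H^0(U,L)$ is \textit{small} if, for every $\e>0$ and all sufficiently large $i$, a power of $s$ extends to a small section of the corresponding multiple of $\ov L_i+\e\ov B$ on some projective model. These are the effective sections of \cite{YZ21}. With them we define $\leq$, $\BB$ and $\preceq_x$ for adelic line bundles, as before. We define $\Bp(\ov L)\subseteq U$ by the formula in the introduction, with $\ov A$ ample on $X_0$. Applying Lemma \ref{bir} (1) on a common model, we see that it is independent of $X_0$ and $\ov A$.

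Restricting the $\ov L_i$ to the closures of a subvariety $V\subseteq U$ gives an adelic line bundle $\ov L|_V$, which is nef if $\ov L$ is nef. In that case $\ov L^{\dim V}\cdot V\geq0$ denotes its top self-intersection number.

\begin{theo}\label{big}$($\cite[Section 5.2]{YZ21}$).$
Let $\ov L$ be a nef adelic line bundle on $U$, and let $n=\dim U>0$. Then $\ov L^n>0$ if and only if $\Bp(\ov L)\neq U$.
\end{theo}

More precisely, it is proved there that $\ov L^n$ equals the volume $\vol(\ov L)$ defined by the growth of small sections, and that $\vol(\ov L-t\ov A)\to\vol(\ov L)$ as $t\to0$. This gives one direction. For the other, a nonzero small section of a multiple of $\ov L-t\ov A$ gives $\vol(\ov L)\geq\vol(t\ov A)>0$.

\subsection{Approximation by models}
We keep the notation above and put $\ov D_i:=\ov L_i-\e_i\ov B$. By (\ref{cauchy}), we have $\ov D_i\leq\ov L$.

\begin{lemm}\label{lower}
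For all sufficiently large $i$, we have $\Bp(\ov L)=\Bp(\ov D_i)\cap U$, where $\Bp(\ov D_i)$ is computed on $X_i$.
\end{lemm}

\begin{proof}
If $x\in U\setminus\Bp(\ov D_i)$, then $t\ov A\preceq_x\ov D_i\leq\ov L$ for small $t>0$. This proves the inclusion $\subseteq$ for all $i$.

Conversely, let $s$ be a small section of a multiple of $\ov L-t\ov A$, and let $W\subseteq U$ be the set where $s$ does not vanish. By Lemma \ref{bir} (1), there is $\e>0$ with $2\e\ov B\preceq_x(t/2)\ov A$ for all $x\in X_0$. For all large $i$, we have $\e_i\leq\e$, and on some model above $X_i$,
\begin{equation*}
t\ov A\preceq_x\ov L_i+\e\ov B\preceq_x\ov D_i+(t/2)\ov A\qquad(x\in W).
\end{equation*}
By Lemma \ref{bir} (1), there is an ample $\QQ$-line bundle $\ov A'$ on $X_i$ with $\ov A'\preceq_x(t/2)\ov A$ for all $x\in U$. Lemma \ref{bir} (2) then gives $\ov A'/2\preceq_x\ov D_i$ on $X_i$ for $x\in W$. Thus $W$ does not meet $\Bp(\ov D_i)$ for large $i$. Finitely many such sets $W$ cover $U\setminus\Bp(\ov L)$.
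\end{proof}

\begin{lemm}\label{nefmodel}
Assume that $\ov L$ is nef. For every $t>0$, there is a nef $\QQ$-line bundle $\ov P$ on a projective model such that
\begin{equation*}
\ov L-t\ov A\preceq_x\ov P\preceq_x\ov L+t\ov A\qquad\text{for all }x\in U.
\end{equation*}
\end{lemm}

\begin{proof}
Let $\ov M$ be as in the definition of nefness. By (\ref{cauchy}), it lies between two $\QQ$-line bundles on a projective model. Hence Lemma \ref{bir} (1) gives $j$ such that $-j\ov A\preceq_x\ov M\preceq_x j\ov A$ and $\ov B\preceq_x j\ov A$ for all $x\in U$. Take an integer $a\geq2j/t$. Since $a\ov L+\ov M$ is strongly nef, there is a nef $\ov P$ on a projective model with
\begin{equation*}
a\ov L+\ov M-\ov B\leq a\ov P\leq a\ov L+\ov M+\ov B.
\end{equation*}
This $\ov P$ has the required property.
\end{proof}

\section{Nef line bundles on birational models}

This section contains the proof of Theorem \ref{main3}. All varieties in it are projective over $k$.

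\subsection{The maximum of two line bundles}
In the next lemma, $\ov Q$ plays the role of the maximum of $\ov M$ and $\ov G$. Positivity of $\ov G$ is required only where $\ov G$ attains the maximum.

\begin{lemm}\label{max}
Let $\ov Q$, $\ov M$, $\ov G$ be line bundles on $Y$. Let $e_1,\dots,e_n$ be sections of $Q-M$, and let $f$ be a section of $Q-G$. Assume that these $n+1$ sections have no common zero, and that
\begin{equation*}
\max\{\|e_1\|,\dots,\|e_n\|,\|f\|\}=1\quad\text{on }Y_\infty.
\end{equation*}
Assume further that

$\mathrm{(a)}$ $\ov M$ is nef,

$\mathrm{(b)}$ $\ov G$ has nonnegative degree on every curve on which all the $e_j$ vanish identically, and

$\mathrm{(c)}$ the metric of $\ov G$ is semipositive near the set $\{\|f\|=1\}$.

Then $\ov Q$ is nef.
\end{lemm}

\begin{proof}
Let $C$ be a curve. If some $e_j$ is nonzero on $C$, then $\deg\ov Q|_C\geq\deg\ov M|_C\geq0$, because $e_j$ is small. Otherwise $f$ is nonzero on $C$, and $\deg\ov Q|_C\geq\deg\ov G|_C\geq0$ by (b).

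Let $\varphi_Q,\varphi_M,\varphi_G$ be the weights in local frames, and regard $e_j$ and $f$ as holomorphic functions. The assumption on the norms reads
\begin{equation*}
\varphi_Q=\max\{\varphi_M+\log|e_1|,\ \dots,\ \varphi_M+\log|e_n|,\ \varphi_G+\log|f|\}.
\end{equation*}
Near a point where $\|f\|<1$, the last term can be dropped. Near any other point it is psh by (c). Hence $\varphi_Q$ is psh.
\end{proof}

\subsection{A lower bound which is positive along a subvariety}
We now construct the line bundle $\ov G$ to which Lemma \ref{max} will be applied. The metric is obtained by Richberg's patching method \cite{Ric68}.

\begin{lemm}\label{near}
Let $V\subseteq X$ be a subvariety with generic point $\xi$, and let $\ov D$ be a $\QQ$-line bundle on $X$ such that $\ov D|_V$ is big. Then there is a birational morphism $X_1\to X$, which is an isomorphism over a neighborhood of $\xi$, with the following property. If $V_1$ is the strict transform of $V$, there are an integer $l>0$ and line bundles $\ov G$, $\ov A_1$ on $X_1$, with $\ov A_1$ standard, such that

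$\mathrm{(i)}$ $\ov G+\ov A_1\preceq_\xi l\ov D$,

$\mathrm{(ii)}$ $\BB(\ov G|_{V_1})=\emptyset$,

$\mathrm{(iii)}$ the metric of $\ov G$ is semipositive on an open neighborhood $\Omega$ of $V_{1,\infty}$ in $X_{1,\infty}$.
\end{lemm}

\begin{proof}
\textbf{(Step 1)} We first make the restriction to $V$ ample. By bigness, there are an integer $l_0>0$ for which $l_0\ov D$ is a line bundle, an ample line bundle $\ov H$ on $V$, and a nonzero small section $s$ of $l_0\ov D|_V-\ov H$. Regard the zero scheme of $s$ as a closed subscheme of $X$. Let $X_1\to X$ be its blow-up, with exceptional Cartier divisor $E$ and canonical section $1_E$. The center is a Cartier divisor on $V$. Therefore $V_1\to V$ is an isomorphism, and
\begin{equation*}
\OO(E)|_{V_1}\cong l_0D|_V-H,\qquad 1_E\longmapsto s.
\end{equation*}
By Tietze's theorem, we can give $\OO(E)$ a metric for which this isomorphism is an isometry. Divide its norm by the function $\max\{1,\|1_E\|\}$. This makes $1_E$ small, and it changes nothing on $V_{1,\infty}$, since $s$ is small. Put $\ov D':=l_0\ov D-\ov{\OO(E)}$. Then $\ov D'\preceq_\xi l_0\ov D$ and $\ov D'|_{V_1}\cong\ov H$.

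Choose a standard $\ov A_1$ on $X_1$. Since $\ov H$ is ample, there is an integer $e>0$ such that the restriction of
\begin{equation*}
\ov N:=e\ov D'-2\ov A_1
\end{equation*}
to $V_1$ is generated by strictly small sections $w_1,\dots,w_n$. Put $l:=el_0$. If $V_{1,\infty}$ is empty, we finish by taking $\ov G:=\ov N+\ov A_1$ and $\Omega:=\emptyset$.

\textbf{(Step 2)} Otherwise we modify the metric of $\ov N$. The function $g:=\log\max_j\|w_j\|$ is continuous and negative on $V_{1,\infty}$. Cover $V_{1,\infty}$ by finitely many open sets $W_\alpha\subseteq X_{1,\infty}$ on which the $w_j$ extend to holomorphic sections $w_{j,\alpha}$ without common zeros. Put $g_\alpha:=\log\max_j\|w_{j,\alpha}\|$. If $\varphi_N$ is a local weight of $\ov N$, then $\varphi_N+g_\alpha$ is psh.

Choose functions $0\leq\chi_\alpha\leq1$ with compact supports $K_\alpha\subseteq W_\alpha$, which are restrictions of smooth functions on the ambient projective space, such that $\max_\alpha\chi_\alpha=1$ near $V_{1,\infty}$. Take $\delta>0$ so small that $g+\delta<0$ and that all the functions $\varphi_{A_1}+\delta\chi_\alpha$ are psh. By compactness, there is an open neighborhood $\Omega_0$ of $V_{1,\infty}$ on which $\max_\alpha\chi_\alpha=1$, and such that
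\begin{equation*}
g_\alpha+\delta<0\ \text{ on }K_\alpha\cap\Omega_0,\qquad
|g_\alpha-g_\beta|<\delta\ \text{ on }K_\alpha\cap K_\beta\cap\Omega_0.
\end{equation*}
For $x\in\Omega_0$, define
\begin{equation*}
h(x):=\max\{g_\alpha(x)+\delta\chi_\alpha(x)\mid x\in K_\alpha\}.
\end{equation*}
Given $x$, pick $\beta$ with $\chi_\beta(x)=1$. A term with $\chi_\alpha(x)=0$ is absent or smaller than the $\beta$-th term near $x$. Thus, near $x$, the function $h$ is the maximum of the terms with $\chi_\alpha(x)>0$. It follows that $h$ is continuous and that $\varphi_N+\varphi_{A_1}+h$ is psh. Moreover $h<0$, and $h\geq g$ on $V_{1,\infty}$.

Multiply $h$ by a cut-off function equal to $1$ near $V_{1,\infty}$, and average with respect to complex conjugation. We obtain an invariant continuous function $h\leq0$ on $X_{1,\infty}$ such that $h\geq g$ on $V_{1,\infty}$, and such that $\varphi_N+\varphi_{A_1}+h$ is psh on a neighborhood $\Omega$ of $V_{1,\infty}$.

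Let $\ov N'$ be $N$ with the norm $\exp(-h)\|\cdot\|$, and put $\ov G:=\ov N'+\ov A_1$. Property (iii) holds by construction. Property (ii) holds because the $w_j$ are small for $\ov N'$. Finally, $h\leq0$ gives $\ov G+\ov A_1\preceq_\xi e\ov D'\preceq_\xi l\ov D$.
\end{proof}

\subsection{Proof of Theorem \ref{main3}}
\textbf{(Step 1)} We choose all the data which determine $\eta$. None of them involves $X'$ or $\ov P$.

By (\ref{stable}), there are positive integers $p,q$ and small sections $u_1,\dots,u_n$ of the line bundle
\begin{equation*}
\ov K:=p\ov D-q\ov A
\end{equation*}
whose common zero set is $\Bp(\ov D)$. Take $X_1$, $V_1$, $l$, $\ov G$, $\ov A_1$ and $\Omega$ as in Lemma \ref{near}. Let $\Omega'$ be an open neighborhood of $V_{1,\infty}$ whose closure lies in $\Omega$, and let $\mathfrak b\subseteq\OO_{X_1}$ be the ideal generated by the $u_j$. We claim that there are an integer $c>0$ and a small section $\sigma$ of $\ov K+c\ov A_1$ on $X_1$ such that $\sigma(\xi)\neq0$ and
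\begin{align}
&\sigma\text{ lies in }\mathfrak b&&\text{on }X_1\setminus V_1,\label{s1}\\
&\|\sigma\|\leq\tfrac12\max_j\|u_j\|&&\text{on }X_{1,\infty}\setminus\Omega'.\label{s2}
\end{align}

Since $V$ is a component of $\Bp(\ov D)$, the zero set of $\mathfrak b$ is $V_1\cup Z$ for a closed set $Z$ not containing $\xi$. Some power $\mathcal I$ of the ideal of $Z$ is contained in $\mathfrak b$ on $X_1\setminus V_1$. For large $c$, the sheaf $\mathcal I\otimes(K+cA_1)$ has a section $\sigma$ with $\sigma(\xi)\neq0$. It satisfies (\ref{s1}). Hence $\|\sigma\|\leq C\max_j\|u_j\|$ on the compact set $X_{1,\infty}\setminus\Omega'$ for some constant $C$. Now multiply $\sigma$ by a high power of a strictly small section of $\ov A_1$ which does not vanish at $\xi$, and increase $c$ accordingly. This proves the claim. We put
\begin{equation*}
\eta:=\frac{q}{2(p+cl)}.
\end{equation*}

\textbf{(Step 2)} Given $X'$ and $\ov P$ as in the theorem, we construct a nef line bundle. Let $Y_0$ be the closure of the graph of the birational map $X_1\dashrightarrow X'$. On $Y_0$ we have
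\begin{equation*}
\ov G+\ov A_1\preceq_\xi l\ov D\preceq_\xi l\ov P.
\end{equation*}
So there are an integer $r>0$, for which $r\ov P$ is a line bundle, and a small section $w$ of $rc(l\ov P-\ov G-\ov A_1)$ with $w(\xi)\neq0$. Then
\begin{equation*}
b:=\sigma^rw\quad\text{is a small section of}\quad r(\ov K+cl\ov P-c\ov G),
\end{equation*}
and $b(\xi)\neq0$.

Let $Y\to Y_0$ be the blow-up of the ideal generated by $b$ and by the monomials $u^I$ of degree $r$ in $u_1,\dots,u_n$. Let $T$ be its exceptional Cartier divisor, and let $\pi:Y\to X_1$ be the induced morphism. Since $b(\xi)\neq0$, the morphism $Y\to X$ is an isomorphism over a neighborhood of $\xi$, and $\xi\notin T$. The sections
\begin{equation*}
e_I:=u^I/1_T,\qquad f:=b/1_T
\end{equation*}
are regular and have no common zero. Hence the formula $\|1_T\|:=\max\{\max_I\|u^I\|,\|b\|\}$ defines a continuous metric on $\OO(T)$. For this metric $1_T$ is small, and $\max\{\max_I\|e_I\|,\|f\|\}=1$. Put
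\begin{equation*}
\ov Q:=r(\ov K+cl\ov P)-\ov{\OO(T)}.
\end{equation*}
Then the $e_I$ are sections of $Q-rclP$, and $f$ is a section of $Q-rcG$.

We check the conditions of Lemma \ref{max} for $\ov Q$, $rcl\ov P$ and $rc\ov G$. Condition (a) is the nefness of $\ov P$.

By (\ref{s1}), the section $b$ lies in the ideal generated by the $u^I$ outside $\pi^{-1}(V_1)$. Thus the $e_I$ have no common zero there. A curve on which they all vanish is therefore mapped into $V_1$, and $\ov G$ has nonnegative degree on it by Lemma \ref{near} (ii). This is condition (b).

Let $W\subseteq Y_\infty$ be the open set lying over the complement of the closure of $\Omega'$. By (\ref{s2}) and $\|w\|\leq1$, we have $\|f\|\leq2^{-r}$ on $W\setminus T$, hence on $W$ by continuity. So $\{\|f\|=1\}\subseteq\pi^{-1}(\Omega)$, and condition (c) follows from Lemma \ref{near} (iii).

We conclude that $\ov Q$ is nef.

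\textbf{(Step 3)} It remains to produce sections on $X'$. By Lemma \ref{bir} (1), there is an ample $\QQ$-line bundle $\ov A_Y$ on $Y$ with $\ov A_Y\preceq_\xi(q/4)\ov A$. By Theorem \ref{ample}, the sum $\ov Q/r+\ov A_Y$ is ample. Using the section $1_T$ and the relation $\ov D\preceq_\xi\ov P$, we obtain on $Y$
\begin{equation*}
0\preceq_\xi\frac1r\ov Q+\ov A_Y
\preceq_\xi\ov K+cl\ov P+\frac q4\ov A
\preceq_\xi(p+cl)\ov P-\frac{3q}{4}\ov A.
\end{equation*}
The last term is a pull-back from $X'$. Choose an ample $\ov A'$ on $X'$ with $\ov A'\preceq_\xi(q/4)\ov A$. Lemma \ref{bir} (2), applied to $Y\to X'$, gives on $X'$
\begin{equation*}
0\preceq_\xi(p+cl)\ov P-\frac{3q}{4}\ov A+\ov A'
\preceq_\xi(p+cl)\ov P-\frac q2\ov A.
\end{equation*}
This says that $\xi\notin\BB(\ov P-\eta\ov A)$. \qed

\begin{rem}
The integer $r$ and the model $Y$ depend on $\ov P$, and we have no control over them. They do not enter the value of $\eta$, because nefness is checked curve by curve and is unaffected by scaling.
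\end{rem}

\section{Augmented base loci of nef adelic line bundles}

\subsection{Proof of Theorem \ref{main}}
Let $V\subseteq U$ be a subvariety of positive dimension which is not contained in $\Bp(\ov L)$. Restricting a small section, we see that $\Bp(\ov L|_V)\neq V$. Hence $\ov L^{\dim V}\cdot V>0$ by Theorem \ref{big}. This gives the inclusion $\supseteq$. The opposite inclusion follows from the first assertion of the theorem, which we now prove.

Let $V$ be an irreducible component of $\Bp(\ov L)$ with generic point $\xi$. Suppose that $V$ is a point, or that $\ov L^{\dim V}\cdot V>0$. In either case $\Bp(\ov L|_V)\neq V$, trivially or by Theorem \ref{big}. Apply Lemma \ref{lower} to both $\ov L$ and $\ov L|_V$. For large $i$, the closure $\widetilde V$ of $V$ in $X_i$ is an irreducible component of $\Bp(\ov D_i)$, and $\ov D_i|_{\widetilde V}$ is big.

Fix one such $i$ and put $X:=X_i$. From now on we take $X$ as the reference model $X_0$, so that $\ov A$ is ample on $X$. By (\ref{stable}) on $X$ and on $\widetilde V$, there is $t_0>0$ such that
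\begin{equation*}
\ov D:=\ov D_i-t_0\ov A
\end{equation*}
has the same two properties as $\ov D_i$. Let $\eta>0$ be the number which Theorem \ref{main3} attaches to $X$, $\ov D$, $\ov A$ and $\widetilde V$.

Now choose $0<t<\min\{t_0/2,\eta\}$, and take $\ov P$ as in Lemma \ref{nefmodel}. As adelic line bundles,
\begin{equation*}
\ov D_i\leq\ov L\preceq_\xi\ov P+t\ov A.
\end{equation*}
Choose $\e>0$ with $\e\ov B\preceq_\xi t\ov A$ on $X$. By the definition of small sections, there is a projective model $X'\to X$ on which $\ov P$ is defined and
\begin{equation*}
\ov D_i\preceq_\xi\ov P+t\ov A+\e\ov B\preceq_\xi\ov P+t_0\ov A.
\end{equation*}
Thus $\ov D\preceq_\xi\ov P$ on $X'$. The morphism $X'\to X$ is an isomorphism over $U$, so Theorem \ref{main3} gives $\eta\ov A\preceq_\xi\ov P$. Since $\ov P\preceq_\xi\ov L+t\ov A$, we obtain
\begin{equation*}
(\eta-t)\ov A\preceq_\xi\ov L.
\end{equation*}
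This contradicts $\xi\in\Bp(\ov L)$. \qed

\subsection{Proof of Theorem \ref{main2}}
Statements (1) and (2) are equivalent by Theorem \ref{main}. Statement (3) implies (2), because $\Bp(\ov L)$ may be computed with $\ov H$ in place of $\ov A$.

Assume (2), and take $\ov A$ standard on $X_0$. There are positive integers $m,l$ and small sections $s_0,\dots,s_n$ of $m\ov L-l\ov A$ with no common zero on $U$. Their products with the monomials of degree $l$ in the homogeneous coordinates of $X_0$ are small sections of $m\ov L$. These products define an immersion, which proves the last assertion.

Let $X\subseteq X_0\times_k\PP^n_k$ be the closure of the graph of $[s_0:\dots:s_n]$. It is a projective model of $U$. Give $\OO(1)$ the metric for which the coordinates $x_j$ of $\PP^n_k$ satisfy $\max_j\|x_j\|=1$, and put
\begin{equation*}
\ov H:=\frac1m\big(l\ov A+\ov{\OO(1)}\big).
\end{equation*}
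Then $\ov H$ is ample on $X$, and it extends $L$ by the identification $x_j=s_j$.

Fix $\e>0$ and a large $i$. On some model above $X$, there is $e>0$ such that all the $s_j^e$ extend to small sections of $e(m\ov L_i-l\ov A+\e\ov B)$. The rational section $1$ of $e(m\ov L_i-m\ov H+\e\ov B)$ equals $s_j^e/x_j^e$ where $x_j\neq0$, so it is regular. At any complex point we can choose $j$ with $\|x_j\|=1$, so it is small. Hence $\ov H\leq\ov L$. \qed

\subsection{Canonical adelic line bundles}
Let $S$ be a normal integral scheme, flat and quasi-projective over $k$. Let $\pi:C\to S$ be a smooth projective family of curves of genus $g\geq2$. In \cite{Yua21}, Yuan constructs the admissible adelic extension $\ov\omega_a$ of $\omega_{C/S}$, compatibly with base change. He proves that the Deligne pairing $\pi_*\langle\ov\omega_a,\ov\omega_a\rangle$ is nef and big if the classifying morphism from $S$ to the moduli space $M_g$ over $k$ is generically finite onto its image. This gives small sections at the generic point of $S$. We can now obtain them at prescribed points.

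\begin{cor}\label{curves}
Assume that $S\to M_g$ is quasi-finite, and put $\ov L:=\pi_*\langle\ov\omega_a,\ov\omega_a\rangle$. If $k$ is a field, then $\ov L$ satisfies the conditions of Theorem \ref{main2}. If $k=\ZZ$, then $\Bp(\ov L)$ does not meet the generic fiber $S_\QQ$.
\end{cor}

\begin{proof}
Let $V\subseteq S$ be a subvariety of positive dimension which is flat over $k$. Yuan's theorem applies to the family over the normalization of $V$. Hence $\ov L^{\dim V}\cdot V>0$ by the projection formula. By Theorem \ref{main}, no component of $\Bp(\ov L)$ is flat over $k$.
\end{proof}

Next let $k$ be a field, and consider a polarized dynamical system $(X,f,L)$ over $S$, for example multiplication by $2$ on a polarized abelian scheme. It has a nef invariant adelic line bundle $\ov L_f$, and a subvariety $V$ is called degenerate if $\ov L_f|_V$ is not big (see \cite[Chapter 6]{YZ21}). Theorem \ref{main} gives the following description of the degenerate subvarieties by sections.

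\begin{cor}
For every subvariety $Y\subseteq X$, the union of the degenerate subvarieties of $Y$ of positive dimension is equal to $\Bp(\ov L_f|_Y)$.
\end{cor}

\subsection{Decreasing limits of nef models}
Decreasing limits of nef models define nef $b$-divisors, which also have an intersection theory (see \cite{DF22}). We show that Theorem \ref{main} fails for them, even on a smooth surface and even if all the models agree on $U$. So the uniform convergence (\ref{cauchy}) cannot be replaced by monotone convergence.

Let $X=\PP^1\times\PP^1$ over an algebraically closed field, with affine coordinates $(y,z)$. Put
\begin{equation*}
F:=\{y=0\},\quad V:=\{z=0\},\quad H:=F+V,\quad U:=X\setminus F.
\end{equation*}
Let $\Gamma_n\sim nF+V$ be the closure of the curve $z=y^n$, and put $\Delta_j:=\sum_{n=3}^j2^{-n-1}\Gamma_n$ for $j\geq3$. Choose $r>0$ with $r\Delta_j$ integral. Let $X_j$ be the normalized blow-up of the ideal $\OO(-r\Delta_j)+\OO(-2rF)$, and write the pull-back of this ideal as $\OO(-rT_j)$. Then $X_j$ is a projective model of $U$, and the divisors $\Delta_j-T_j$ and $2F-T_j$ are effective with disjoint supports. In particular $T_j=\min\{\Delta_j,2F\}$ on every normal model above $X_j$. Hence the extensions $L_j:=H-T_j$ of $H|_U$ decrease with $j$.

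We have
\begin{equation*}
L_j-\tfrac12H=(\tfrac12H-\Delta_j)+(\Delta_j-T_j)=(\tfrac12H-2F)+(2F-T_j).
\end{equation*}
The divisor $\frac12H-\Delta_j$ is nef, since $\sum_{n\geq3}n2^{-n-1}=\frac12$. A curve in the support of $\Delta_j-T_j$ is mapped onto a point or onto some $\Gamma_n$, and $(\frac12H-2F)\cdot\Gamma_n=(n-3)/2\geq0$. By Lemma \ref{max}, the divisor $L_j-\frac12H$ is nef. Therefore
\begin{equation*}
\lim_{j\to\infty}L_j^d\cdot W\geq2^{-d}H^d\cdot W>0
\end{equation*}
for every subvariety $W\subseteq U$ of dimension $d>0$, where the numbers are computed on the closures of $W$.

Now let $s$ be a section of $mH|_U$ which extends to $mL_j$ for every $j$. It extends to a section of $mH$ on $X$, so it is given by a polynomial $s(y,z)$ of degree at most $m$ in $y$. For $3\leq n\leq j$, the divisors $T_j$ and $2F$ agree near the strict transform of $\Gamma_n$. Hence $s(y,y^n)$ is divisible by $y^{2m}$. Taking $n\geq2m$, we find that $s(y,0)$ is divisible by $y^{2m}$, and so it is zero. Thus every such section vanishes on $V\cap U$, although the limit is positive on all subvarieties.

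\end{document}
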